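\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Elog}{\mathbb{E}^{\log}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Block growth and the logarithmic Sarnak conjecture]{Polynomial block growth and the logarithmic Sarnak conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Xu and Ye proved that the logarithmic Sarnak conjecture is equivalent to its special case for $\{0,1\}$-symbolic systems with polynomial mean complexity. We give a short proof, which starts from the same criterion of Tao and replaces their metric estimates and their use of mean dimension by a count of regions cut out by hyperplanes. The proof also shows that it suffices to test binary sequences whose block complexity is polynomially bounded along a sequence of lengths.
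\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{topological dynamical system} (t.d.s.) $(X,T)$ consists of a compact metric space $(X,d)$ and a homeomorphism $T$ of $X$. A \emph{$\{0,1\}$-symbolic system} is a subsystem of $(\{0,1\}^\Z,\sigma)$, where $\sigma$ is the left shift and $d(z,z')=\sum_{j\in\Z}2^{-|j|-2}|z(j)-z'(j)|$. We write $\mu$ for the M\"obius function, $\N=\{1,2,\dots\}$, and
\[
\E_{n\le N}A_n=\frac1N\sum_{n=1}^NA_n,\qquad
\Elog_{n\le N}A_n=\Big(\sum_{n=1}^N\frac1n\Big)^{-1}\sum_{n=1}^N\frac{A_n}{n}.
\]
Sarnak \cite{Sar} conjectured that $\mu$ does not correlate with any sequence arising from a t.d.s.\ of zero entropy. We are concerned with the following variant, due to Tao \cite{Tao}.

\medskip
\noindent{\bf Logarithmic Sarnak Conjecture:} {\em If $(X,T)$ has zero topological entropy, then
\begin{equation}\label{eq-sarnak}
\lim_{N\to\infty}\Elog_{n\le N}\,\mu(n)f(T^nx)=0\quad\text{for all } f\in C(X)\text{ and }x\in X.
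\end{equation}}

We say that the conjecture \emph{holds for} $(X,T)$ when \eqref{eq-sarnak} is true. Frantzikinakis and Host \cite{FH} proved it for subshifts of linear block growth, and McNamara \cite{McN} treated sequences of subquadratic word growth.

We use two notions of complexity. Let $S_n(d,T,X,\epsilon)$ be the least number of open balls of radius $\epsilon$ that cover $X$ in the mean metric
\[
\overline d_n(x,z)=\frac1n\sum_{i=0}^{n-1}d(T^ix,T^iz).
\]
Following \cite{HXY}, $(X,T)$ has \emph{polynomial mean complexity} if, for some $k>0$,
\[
\liminf_{n\to\infty}n^{-k}S_n(d,T,X,\epsilon)=0\quad\text{for every }\epsilon>0.
\]
For $y\in\{0,1\}^\Z$, let $p_y(n)$ be the number of distinct words $y(t+1)\cdots y(t+n)$ with $t\in\Z$. We say that $y$ has \emph{polynomial block growth} if $\liminf_{n\to\infty}n^{-k}p_y(n)=0$ for some $k>0$.

The equivalence of the first three statements below is the main theorem of Huang, Xu and Ye \cite[Theorem 1.1]{HXY}. Our proof passes through the fourth.

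\begin{thm}\label{thm-main}
The following are equivalent.
\begin{enumerate}
\item The logarithmic Sarnak conjecture is true.
\item It holds for every t.d.s.\ with polynomial mean complexity.
\item It holds for every $\{0,1\}$-symbolic system with polynomial mean complexity.
\item $\lim_{N\to\infty}\Elog_{n\le N}\,\mu(n)y(n)=0$ for every $y\in\{0,1\}^\Z$ with polynomial block growth.
\end{enumerate}
\end{thm}

Let us compare the two proofs. Both begin with Tao's criterion (Theorem \ref{thm-tao}), which reduces the conjecture to correlations of $\mu$ with nilsequences on short intervals. In \cite{HXY}, a factorization theorem for polynomial sequences and distortion estimates for a metric on a nilpotent group lead to a system of polynomial mean complexity whose alphabet contains a nilmanifold. A second argument makes this system symbolic. It rests on mean dimension and on Lindenstrauss's theorem on the small boundary property.

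We pass to symbols at the start. We cut a fundamental domain of the nilmanifold into small cubes and show that all orbits of all translations together have only polynomially many itineraries of length $n$ (Proposition \ref{prop-count}). The itineraries are counted exactly, not up to a small error, so it does not matter how often an orbit comes near the boundary of a cube. Concatenating long itineraries then gives the required binary sequence (Proposition \ref{prop-glue}). Apart from Tao's criterion, the only structure theory we need is the existence of Mal'cev coordinates.

Several of the ideas have earlier sources. The description of orbits on nilmanifolds by generalized polynomials is due to Bergelson and Leibman \cite{BL}. The reduction of coefficients modulo $1$ in Lemma \ref{lem-form} is a coordinate counterpart of \cite[Lemma C.1]{GTZ}. Adamczewski and Konieczny \cite{AK} proved that finitely valued generalized polynomials have polynomial subword complexity, by an argument that also involves parametric families and half-spaces. Proposition \ref{prop-count} is a variant of their theorem, and we prove it directly. The concatenation device comes from \cite[Section 5]{Tao}, and versions of it appear in \cite{AKLR,McN,HXY}.

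Huang, Xu and Ye asked whether block complexity can take the place of mean complexity in their theorem. Statement (4) shows that it can, provided that block complexity is measured by a lower limit, as their mean complexity is. We make no claim about the smaller class of sequences with $p_y(n)=O(n^k)$ for all $n$.

Theorem \ref{thm-main} is proved in Section \ref{sec-proof}. Appendix \ref{app} records the routine passage between the M\"obius and Liouville functions.

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

The substance of the theorem is $(4)\Rightarrow(1)$, which we prove in subsection \ref{sub-hard}. The easy chain $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ is checked in subsection \ref{sub-easy}.

\subsection{Proof of (4) implies (1) in Theorem \ref{thm-main}}\label{sub-hard}

By a \emph{nilmanifold} we mean a quotient $G/\Gamma$ of a connected, simply connected nilpotent Lie group by a discrete cocompact subgroup.

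\begin{thm}[Tao {\cite[Theorem 1.8 and Remark 1.9]{Tao}}]\label{thm-tao}
Suppose that for every nilmanifold $G/\Gamma$, every Lipschitz function $F:G/\Gamma\to\mathbb C$ and every $x_0\in G/\Gamma$,
\begin{equation}\label{eq-tao}
\lim_{H\to\infty}\limsup_{N\to\infty}\Elog_{n\le N}\sup_{g\in G}\big|\E_{h\le H}\,\mu(n+h)F(g^hx_0)\big|=0.
\end{equation}
Then the logarithmic Sarnak conjecture is true.
\end{thm}

This is the form of Tao's theorem used in \cite{HXY}. Tao himself works with the Liouville function, and Appendix \ref{app} shows that his version serves equally well.

Let $m=\dim G$. Mal'cev coordinates (\cite{Mal}; see \cite[Definition 2.1 and Lemma A.3]{GT}) identify the manifold $G$ with $\R^m$ in such a way that $\Gamma=\Z^m$ and
\begin{equation}\label{eq-law}
(xz)_i=x_i+z_i+q_i(x_{<i},z_{<i})\qquad(1\le i\le m).
\end{equation}
Here $x_{<i}=(x_1,\dots,x_{i-1})$, and the $q_i$ are fixed real polynomials with $q_1=0$. For $x\in G$ and $\gamma\in\Gamma$, the conditions $(x\gamma)_i\in[0,1)$ determine the integers $\gamma_1,\dots,\gamma_m$ one after another. Hence every coset $x\Gamma$ has exactly one representative in $[0,1)^m$.

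We first compute these representatives along an orbit. The point is that the parameters in the formula are bounded, although $g$ ranges over all of $G$. We write $\lfloor\cdot\rfloor$ and $\{\cdot\}$ for the integer and fractional parts.

\begin{lem}\label{lem-form}
There is $D\in\N$ with the following property. For all $g,x\in G$ there are polynomials $P_i\in\R[t_0,\dots,t_{i-1}]$, $1\le i\le m$, of degree at most $D$ and with all coefficients in $[0,1)$, such that the numbers defined recursively by
\begin{equation}\label{eq-v}
v_i(h)=P_i\big(h,\lfloor v_1(h)\rfloor,\dots,\lfloor v_{i-1}(h)\rfloor\big)
\end{equation}
satisfy $g^hx\Gamma=(\{v_1(h)\},\dots,\{v_m(h)\})\Gamma$ for every $h\in\N$.
\end{lem}

\begin{proof}
Put $z(h)=g^hx$. By \eqref{eq-law},
\[
z_i(h+1)-z_i(h)=g_i+q_i(g_{<i},z_{<i}(h)).
\]
By induction on $i$, each $z_i$ is therefore a polynomial in $h$ whose degree is bounded independently of $g$ and $x$.

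We define $P_i$ and auxiliary polynomials $\gamma_i\in\Z[t_0,\dots,t_i]$ recursively. Given $\gamma_{<i}$, split every coefficient on the left below into its fractional and integer parts:
\[
z_i(t_0)+q_i(z_{<i}(t_0),\gamma_{<i})=P_i+I_i,\qquad I_i\in\Z[t_0,\dots,t_{i-1}].
\]
Then put $\gamma_i=-I_i-t_i$. The splitting does not raise degrees, so all degrees stay bounded independently of $g$ and $x$.

Now substitute $t_0=h$ and $t_j=\lfloor v_j(h)\rfloor$ for $1\le j\le m$. Then $\gamma=(\gamma_1,\dots,\gamma_m)$ becomes an element of $\Z^m=\Gamma$, and \eqref{eq-law} gives
\[
(z(h)\gamma)_i=P_i+I_i+\gamma_i=P_i-t_i=\{v_i(h)\}.\qedhere
\]
\end{proof}

\begin{de}
Let $\cL$ be a set of finite $\{0,1\}$-words, and let $\cL_n$ be the set of its words of length $n$. We call $\cL$ a \emph{polynomial language} if it contains the zero words $0\cdots0$ of all lengths, is closed under taking subwords of consecutive letters, and satisfies $\#\cL_n\le(n+1)^k$ for some $k$ and all $n\ge0$.
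\end{de}

For $Q\in\N$, divide $[0,1)^m$ into $Q^m$ half-open cubes of side $1/Q$. Their images partition $G/\Gamma$, and we call them \emph{$Q$-cells}.

We shall use the classical fact that $K$ affine hyperplanes cut $\R^r$ into at most $(K+1)^r$ open regions. Indeed, the last hyperplane adds at most one region for each region into which the others cut it, so induction gives the bound $K^r+K^{r-1}\le(K+1)^r$.

\begin{prop}\label{prop-count}
Fix $G/\Gamma$ and $Q$. The words
\[
\big(\mathbf 1_B(g^hx\Gamma)\big)_{h=1}^n\qquad(n\ge0,\ g,x\in G,\ B\text{ a $Q$-cell}),
\]
together with the zero words, form a polynomial language.
\end{prop}

\begin{proof}
Closure under subwords follows from $g^{t+h}x=g^h(g^tx)$. Fix $n\ge1$. To each pair $g,x$ attach, by Lemma \ref{lem-form}, the array
\[
b_i(h)=\lfloor Qv_i(h)\rfloor\qquad(1\le i\le m,\ 1\le h\le n).
\]
On division by $Q$, the entry $b_i(h)$ has quotient $\lfloor v_i(h)\rfloor$ and remainder $\lfloor Q\{v_i(h)\}\rfloor$. The remainders determine the cell containing $g^hx\Gamma$, so it suffices to count arrays.

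The $P_i$ have degree at most $D$ and coefficients in $[0,1)$. Induction on $i$ in \eqref{eq-v} therefore gives $C\in\N$, depending only on $m$, $D$ and $Q$, such that
\[
0\le Qv_i(h)<M:=(n+1)^C\qquad(1\le i\le m,\ 1\le h\le n).
\]

Suppose that the rows $b_1,\dots,b_{i-1}$ are given. They determine the arguments of $P_i$ in \eqref{eq-v}. Thus $Qv_i(h)=\ell_h(c)$, where $\ell_h$ is a known linear form and $c\in\R^r$ is the coefficient vector of $P_i$, with $r\le(D+1)^m$. The row $b_i$ is determined by which of the $nM$ inequalities
\[
\ell_h(c)\ge j\qquad(1\le h\le n,\ 1\le j\le M)
\]
hold. A small enough increase of the constant coefficient of $P_i$ moves $c$ off all the hyperplanes $\ell_h=j$ and does not change the truth of any of these inequalities. Hence the number of possible rows $b_i$ is at most the number of open regions cut out by the hyperplanes, which is at most $(nM+1)^r$.

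Multiplying over the $m$ rows, and allowing for the choice of $B$ and for the zero word, we find at most $1+Q^m(nM+1)^{m(D+1)^m}$ words of length $n$. This is at most $(n+1)^k$ for some $k$ independent of $n$.
\end{proof}

The next proposition involves neither nilmanifolds nor arithmetic.

\begin{prop}\label{prop-glue}
Let $u:\N\to[-1,1]$ satisfy $\lim_{N\to\infty}\Elog_{n\le N}\,u(n)y(n)=0$ for every $y\in\{0,1\}^\Z$ with polynomial block growth. Then for every polynomial language $\cL$,
\[
\lim_{H\to\infty}\limsup_{N\to\infty}\Elog_{n\le N}\max_{w\in\cL_H}\big|\E_{h\le H}\,u(n+h)w(h)\big|=0.
\]
\end{prop}

\begin{proof}
Put
\[
A_H(n)=\max_{w\in\cL_H}\sum_{h=1}^Hu(n+h)w(h).
\]
This is non-negative because $\cL$ contains the zero words. So the maximum of the absolute values of these sums is at most $A_H(n)$ plus the corresponding quantity for $-u$. Suppose that the conclusion fails. After replacing $u$ by $-u$ if necessary, we obtain $\delta>0$ and an infinite set $\mathcal H\subset\N$ such that
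\begin{equation}\label{eq-bad}
\limsup_{N\to\infty}\Elog_{n\le N}A_H(n)>\delta H\qquad(H\in\mathcal H).
\end{equation}
We shall find a sequence $y$ that contradicts the hypothesis.

\medskip
\noindent{\bf Step 1.} {\it A sequence $y$ that correlates with $u$.}

Let $H\in\mathcal H$. By \eqref{eq-bad}, there is $r\in\{1,\dots,H\}$ with
\[
\limsup_{N\to\infty}\Elog_{n\le N}A_H(n)\mathbf 1_{n\equiv r\ (\mathrm{mod}\ H)}>\delta.
\]
Tile $\Z$ by the intervals $(n,n+H]$ with $n\equiv r\pmod H$. Define $y_H\in\{0,1\}^\Z$ by writing on each tile a word of $\cL_H$: one that attains $A_H(n)$ if $n\ge1$, and the zero word otherwise. Since $0\le\frac1n-\frac1{n+h}\le\frac H{n^2}$ for $1\le h\le H$, we have
\[
\sum_{n=1}^N\frac{u(n)y_H(n)}n=\sum_{\substack{1\le n\le N\\ n\equiv r\ (\mathrm{mod}\ H)}}\frac{A_H(n)}n+O_H(1).
\]
Therefore
\begin{equation}\label{eq-yH}
\limsup_{N\to\infty}\Elog_{n\le N}\,u(n)y_H(n)>\delta,
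\end{equation}
and this remains true when finitely many terms of $y_H$ are changed.

We build $y$ in stages, starting with $N_0=0$ and $y=0$ on $(-\infty,0]$. Once $y$ is defined up to $N_{i-1}$, pick $H_i\in\mathcal H$ with $H_i>N_{i-1}$. By \eqref{eq-yH}, we can choose $N_i>2N_{i-1}$ so that setting $y=y_{H_i}$ on $(N_{i-1},N_i]$ gives
\begin{equation}\label{eq-corr}
\Elog_{n\le N_i}\,u(n)y(n)>\delta.
\end{equation}

\medskip
\noindent{\bf Step 2.} {\it The sequence $y$ has polynomial block growth.}

Let $n=N_i$ with $i\ge1$, and consider the word of $y$ on a window $(t,t+n]$. The windows with $t<n$ give at most $2n$ words, since all those with $t\le-n$ give the zero word.

A window with $t\ge n$ lies in the union of the stages $(N_{j-1},N_j]$ with $j>i$. These stages are longer than $n$, and so are the tiles of the corresponding sequences $y_{H_j}$. The window thus meets at most two stages, and at most two tiles within each. As $\cL$ is closed under subwords, the word on the window is a concatenation of four words of $\cL$, some possibly empty. Their lengths can be chosen in at most $(n+1)^3$ ways. With $k$ the exponent of $\cL$, we get
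\[
p_y(n)\le2n+(n+1)^{4k+3}\qquad(n=N_1,N_2,\dots).
\]
So $y$ has polynomial block growth, and \eqref{eq-corr} contradicts the hypothesis on $u$.
\end{proof}

\begin{proof}[Proof of $(4)\Rightarrow(1)$ in Theorem \ref{thm-main}]
Assume (4). Let $G/\Gamma$, $F$ and $x_0$ be as in Theorem \ref{thm-tao}, normalized so that $|F|\le1$, and let $\epsilon>0$. The function $x\mapsto F(x\Gamma)$ is uniformly continuous on $[0,1]^m$. Hence, for some $Q$, there are constants $c_B$ indexed by the $Q$-cells such that $|c_B|\le1$ and $|F-\sum_Bc_B\mathbf 1_B|\le\epsilon$ everywhere. Let $\cL$ be the language of Proposition \ref{prop-count}. For all $n$ and $H$,
\[
\sup_{g\in G}\big|\E_{h\le H}\,\mu(n+h)F(g^hx_0)\big|
\le\epsilon+Q^m\max_{w\in\cL_H}\big|\E_{h\le H}\,\mu(n+h)w(h)\big|.
\]
Apply Proposition \ref{prop-glue} with $u=\mu$, and then let $\epsilon\to0$. This gives \eqref{eq-tao}, and (1) follows from Theorem \ref{thm-tao}.
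\end{proof}

\subsection{Proof of the remaining implications in Theorem \ref{thm-main}}\label{sub-easy}

Statement (3) is a special case of (2). The other two implications are standard, and we include them for completeness.

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
We show that polynomial mean complexity forces zero entropy, by the usual count of Hamming balls (cf.\ \cite{Kat}). Let $\cU$ be a finite open cover of $X$, and choose $\eta>0$ such that every open ball of radius $\eta$ lies in a member of $\cU$. Let $0<\theta<1/2$. If $\overline d_n(x,z)<\eta\theta$, then $d(T^ix,T^iz)<\eta$ for all but at most $\theta n$ of the indices $0\le i<n$. By specifying the exceptional indices and a member of $\cU$ for each, we cover any $\overline d_n$-ball of radius $\eta\theta$ with at most
\[
\sum_{j\le\theta n}\binom nj(\#\cU)^j\le e^{n\phi(\theta)}
\]
members of $\bigvee_{i=0}^{n-1}T^{-i}\cU$, where $\phi(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)+\theta\log\#\cU$. The limit defining $h_{\rm top}(T,\cU)$ exists, so we may compute it along the infinitely many $n$ with $S_n(d,T,X,\eta\theta)\le n^k$. This gives $h_{\rm top}(T,\cU)\le\phi(\theta)$, and $\phi(\theta)\to0$ as $\theta\to0$.
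\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(4)$]
Let $y$ have polynomial block growth, and let $X_y$ be its orbit closure. If $z$ and $z'$ agree on $[0,n-1]$, then
\[
\overline d_n(z,z')\le\frac1n\sum_{i=0}^{n-1}\big(2^{-i-2}+2^{-(n-i)-1}\big)<\frac1n.
\]
Every word occurring in a point of $X_y$ occurs in $y$. Hence $S_n(d,\sigma,X_y,\epsilon)\le p_y(n)$ for $n\ge1/\epsilon$, and $(X_y,\sigma)$ has polynomial mean complexity. Now apply (3) to the point $y$ and the function $f(z)=z(0)$. This completes the proof of Theorem \ref{thm-main}.
\end{proof}

\appendix
\section{The M\"obius and Liouville functions}\label{app}

In \cite{Tao}, both the hypothesis and the conclusion of Theorem \ref{thm-tao} concern the Liouville function $\lambda$. The hypothesis is written there uniformly for $H\le N$, but the proof uses it only for $N$ large in terms of $H$; the form with iterated limits is also recorded in \cite[Section 1]{McN}. We check that this version for $\lambda$ yields $(4)\Rightarrow(1)$ for $\mu$.

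Assume (4), and let $y$ have polynomial block growth. For $a\in\N$, the sequence $y^{(a)}(n)=y(a^2n)$ has polynomial block growth as well, because $p_{y^{(a)}}(\lfloor n/a^2\rfloor)\le p_y(n)$. The identity $\lambda(n)=\sum_{a^2\mid n}\mu(n/a^2)$ gives
\[
\sum_{n\le N}\frac{\lambda(n)y(n)}n=\sum_{a\ge1}\frac1{a^2}\sum_{n\le N/a^2}\frac{\mu(n)y^{(a)}(n)}n.
\]
Each inner sum is $o(\log N)$ by (4) and has absolute value at most $1+\log N$. By dominated convergence, the left side is $o(\log N)$. So Proposition \ref{prop-glue} applies to $u=\lambda$, and the argument of subsection \ref{sub-hard} gives \eqref{eq-tao} for $\lambda$. By Tao's theorem, the logarithmic Sarnak conjecture is true for $\lambda$.

Now let $\xi(n)=f(T^nx)$, where $(X,T)$ has zero entropy and $f\in C(X)$. The identity $\mu(n)=\lambda(n)\sum_{a^2\mid n}\mu(a)$ gives
\[
\sum_{n\le N}\frac{\mu(n)\xi(n)}n=\sum_{a\ge1}\mu(a)\sum_{n\le N}\frac{\lambda(n)\mathbf 1_{a^2\mid n}\,\xi(n)}n.
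\]
The sequence $\mathbf 1_{a^2\mid n}\,\xi(n)$ arises from the product of $(X,T)$ with a finite rotation, which has zero entropy. Each inner sum is therefore $o(\log N)$, and its absolute value is at most $a^{-2}\|f\|_\infty(1+\log N)$. Dominated convergence gives \eqref{eq-sarnak}.

\end{document}
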